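# A short proof and a correction of the formula for persuading part of an audience

Claude

*Autonomous unpublished manuscript*

**Abstract.** Salcedo (2019) studies cheap talk by a sender who cares only about the highest actions in her audience. His main theorem equates her best equilibrium payoff with the maximum, over attainable beliefs, of the quasiconcave envelope of her value function. I show that the theorem is false as stated: when receivers randomize, either inequality can fail. The formula holds under his assumptions on primitives if the sender selects the receivers who count before they randomize. I give a short proof that uses neither a reduction to symmetric equilibria nor the theorem of Lipnowski and Ravid (2020). The same argument proves the formula in the unmodified game when best responses are ordered.

**Keywords** Cheap talk · Private messages · Quasiconcave envelope

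**JEL classification** D83 · C72

---

A landlord with two vacant flats may show them to three visitors. A consultant with time for five clients may pitch to fifty. Each can afford to discourage some listeners, and this makes encouragement credible. Salcedo (2019) proposes a formula for what such a sender can gain. This paper determines conditions under which the formula is correct and gives it a short proof.

The landlord illustrates both the proof and the difficulty. Suppose that she cares about the average of the two best offers, and that this average is $s$ in equilibrium. Call a visitor persuadable if some private message would draw an offer of at least $s$ from him. She must persuade two visitors, or else every persuadable one, because otherwise one more message would raise her payoff. So in every state she persuades at least two thirds of those she could persuade. Being persuaded can then shift the odds between two states, on average, by a factor of at most $3/2$. This count gives the upper bound in the formula.

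The count treats each offer as a number. If an encouraged visitor randomizes between a high and a low offer, then a discouraged visitor with a middling offer serves as insurance. The landlord may be content to encourage only one visitor, and the count fails.

Salcedo's model allows this, and **his main theorem is false as stated** (Proposition 1). I therefore prove two corrected versions. Theorem 1 keeps all his assumptions on states, actions, utilities and messages, but lets the sender rank receivers by the expected value of their actions. Theorem 2 keeps his game exactly and adds a condition on best responses. The condition holds when there are two actions, when best responses are unique, and under a standard single-crossing specification.

The original argument symmetrizes equilibria and applies the main characterization of Lipnowski and Ravid (2020) twice. Here the count above, followed by one application of Bayes' rule, bounds all equilibria directly. One separating hyperplane supplies the beliefs for an equilibrium that reaches the bound. Section 1 describes the model, Sections 2 and 3 state the results, and Section 4 gives the counterexamples. Proofs are in the appendix.

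The model belongs to the cheap-talk literature begun by Crawford and Sobel (1982). Farrell and Gibbons (1989) and Goltsman and Pavlov (2011) compare public and private messages to several audiences. The formula, attainable beliefs, their description by likelihood ratios, and the random target audience are all due to Salcedo (2019). I know of no other proof of his theorem and of no earlier correction.

Lemma 3 restates, in terms of beliefs, the existence part of the characterization in Lipnowski and Ravid (2020). They move each posterior toward the prior until an intermediate value argument makes the sender indifferent. I keep their connectedness idea but apply it once, to a half-space, which avoids selecting a point on each segment. Generating a distribution of posteriors from a signal is the splitting construction of Aumann and Maschler (1995) and Kamenica and Gentzkow (2011). Corrao and Dai (2023) take the belief-based approach to mediation with a single audience.

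## 1. Model

A sender (she) faces receivers (he) indexed by $r\in R=\{1,\dots,n\}$. The state $\theta$ lies in a compact metric space $\Theta$ and has common prior $\pi_0$. Having seen $\theta$, the sender chooses a public message $m_0\in M_0$ and private messages $m_r^p\in M$. Receiver $r$ sees $m_r=(m_0,m_r^p)$, and then a public sunspot $\omega$ that is uniform on $[0,1]$ and independent of everything else. He chooses an action from a compact set $A\subset\mathbb R$ and has continuous utility $u_R(a,\theta)$. The message spaces are rich, by which I mean uncountable compact metric spaces.

The set of beliefs $\Delta\Theta$ carries the weak* topology, and $\mathrm{BR}(\pi)$ is the set of best responses to $\pi$. An *equilibrium* consists of a measurable communication strategy $\mu$, updating rules $\beta_r$, and receiver strategies $\alpha_r$ such that:

1. $\beta_r(m_r)$ is a version of the conditional distribution of $\theta$ given $m_r$.
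2. $\alpha_r(m_r,\omega)\in\mathrm{BR}(\beta_r(m_r))$ for all $m_r$ and $\omega$.
3. Each $\mu(\cdot\mid\theta)$ is concentrated on message profiles $\mathbf m$ that maximize the sender's payoff $W(\mathbf m)$, defined below.

Let $v^*$ be the highest equilibrium payoff of the sender.

### 1.1. The receivers who count

Fix $n_0\in\{1,\dots,n\}$ and put $\gamma_0=n_0/n$. For $y\in\mathbb R^n$, let $\operatorname{top}(y)$ be the average of the $n_0$ largest coordinates. The following assumption combines Salcedo's tail and separability assumptions. It is maintained throughout.

**Assumption 1.** The sender's utility is $\operatorname{top}(U(a_1),\dots,U(a_n))$, where $U:A\to\mathbb R$ is continuous and strictly increasing.

Write $X_r(m_r,\omega)=U(\alpha_r(m_r,\omega))$, and call $x_r(m_r)=\int_0^1X_r(m_r,\omega)\,d\omega$ the *score* of receiver $r$. The $n_0$ receivers who count can be selected after or before the sunspot:

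$$
\begin{aligned}
\textit{ex post ranking:}\qquad & W(\mathbf m)=\int_0^1\operatorname{top}(X_1,\dots,X_n)\,d\omega,\\
\textit{ex ante ranking:}\qquad & W(\mathbf m)=\operatorname{top}(x_1,\dots,x_n).
\end{aligned}
$$

The two agree if $n_0=n$ or if receivers do not randomize. Salcedo defines his game with ex post ranking. His equilibrium construction, however, credits each targeted receiver with his score, as ex ante ranking does.

## 2. Attainable posteriors

Following Salcedo, call $\pi$ *attainable* if some communication strategy and Bayesian updating rules always leave at least $n_0$ receivers with posterior $\pi$. Define

$$
\Pi=\left\{\frac{f\pi_0}{\int f\,d\pi_0}\ \middle|\ f:\Theta\to[\gamma_0,1]\text{ measurable}\right\},
$$

where $f\pi_0$ has density $f$ with respect to $\pi_0$. The first lemma says that suitably weighted averages of posteriors lie in $\Pi$.

**Lemma 1.** *Fix a communication strategy and Bayesian updating rules. Let $\lambda_r\ge0$ be a measurable function of $m_r$, and suppose that $\gamma_0\le\sum_r\lambda_r\le1$ almost surely. Then*

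$$
\hat\pi=\frac{\mathbb E\left[\sum_r\lambda_r\,\beta_r(m_r)\right]}{\mathbb E\left[\sum_r\lambda_r\right]}\in\Pi .
$$

Salcedo's description of attainable beliefs follows from this.

**Lemma 2.** *The set of attainable beliefs is $\Pi$, and it is compact.*

## 3. Sender-optimal equilibrium

The best and worst payoffs that a shared belief can give the sender are

$$
v_0(\pi)=U(\max\mathrm{BR}(\pi)),\qquad \underline v(\pi)=U(\min\mathrm{BR}(\pi)).
$$

Since $\mathrm{BR}$ has a closed graph, $v_0$ is upper semicontinuous and $\underline v$ is lower semicontinuous. Let $\bar v=\operatorname{env}_q v_0$ be the smallest upper semicontinuous quasiconcave function above $v_0$. Salcedo's formula is

$$
v^*=\operatorname{att}\operatorname{env}_q v_0(\pi_0):=\max_{\pi\in\Pi}\bar v(\pi). \tag{1}
$$

The maximum exists by Lemma 2.

### 3.1. Ex ante ranking

Any belief can be split into posteriors at which a receiver is willing to deliver exactly its envelope value.

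**Lemma 3.** *Let $\hat\pi\in\Delta\Theta$ and $s=\bar v(\hat\pi)$. Then $\hat\pi$ is the mean of a probability distribution on the compact set*

$$
D=\{\pi\mid \underline v(\pi)\le s\le v_0(\pi)\}.
$$

**Theorem 1.** *Under ex ante ranking, formula (1) holds.*

The upper bound applies Lemma 1 with weight spread over the persuaded receivers. For the lower bound, the sender announces a posterior in $D$ to a random target audience and says nothing to the others.

### 3.2. Ex post ranking

In the original game, it is enough to rule out the insurance motive. Let $I(\pi)=[\underline v(\pi),v_0(\pi)]$.

**Assumption 2.** For any beliefs $\pi$ and $\pi'$, either $I(\pi)=I(\pi')$, or every point of one interval is at most every point of the other.

This is immediate if $A$ has two elements or best responses are unique. It also holds if $u_R(a,\theta)=\phi(a)\psi(\theta)+\chi(a)+\xi(\theta)$ with $\phi$ strictly increasing. In that case best responses depend only on $y=\int\psi\,d\pi$. If $a$ is optimal at $y$ and $a'$ at $y'>y$, adding the two optimality conditions gives $(\phi(a')-\phi(a))(y'-y)\ge0$, so $a'\ge a$.

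**Theorem 2.** *Under ex post ranking, formula (1) holds if $n_0=n$ or if Assumption 2 is satisfied.*

Some additional hypothesis is needed for each of the two inequalities.

**Proposition 1.** *Under ex post ranking, there are environments with finitely many states and actions in which $v^*>\max_\Pi\bar v$, and others in which $v^*<\max_\Pi\bar v$.*

## 4. Examples

Both examples have ex post ranking, three receivers, a uniform prior, and $U(a)=a$.

### 4.1. The formula can be too low

Let $n_0=2$, $\Theta=\{0,1\}$ and $A=\{-1,0,1\}$, with

$$
u_R(-1,\theta)=2\theta-1,\qquad u_R(0,\theta)=0,\qquad u_R(1,\theta)=5\theta-3.
$$

Identify a belief with the probability $p$ of state $1$. Action $1$ is optimal exactly when $p\ge2/3$, so $\bar v(p)\le\mathbf 1\{p\ge2/3\}$. Since $\Pi=[2/5,3/5]$ and $v_0(1/2)=0$, the right side of (1) equals $0$.

In state $\theta$, let the sender privately say *yes* to $1+\theta$ receivers chosen uniformly at random, and *no* to the rest. After *no*, the posterior is $1/3$ and the receiver plays his best response $0$. After *yes*, the posterior is $2/3$ and the best responses are $1$ and $-1$. He plays $1$ if $\omega<1/2$ and $-1$ otherwise. Public messages are ignored, and unused private messages are read as *no*. The sender's payoffs are as follows.

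| Number told *yes* | 0 | 1 | 2 | 3 |
|---|---|---|---|---|
| Payoff if $\omega<1/2$ | $0$ | $1/2$ | $1$ | $1$ |
| Payoff if $\omega\ge1/2$ | $0$ | $0$ | $-1/2$ | $-1$ |
| $W$ | $0$ | $1/4$ | $1/4$ | $0$ |

One *yes* and two are both optimal. So this is an equilibrium, and its payoff is $1/4>0$.

Step 3 of the original proof asserts that, in a symmetric equilibrium, there are always $n_0$ receivers whose action reaches the equilibrium payoff for some sunspot. The equilibrium above is symmetric, and in state $0$ it has only one such receiver.

### 4.2. The formula can be too high

Let $n_0=1$, $\Theta=\{0,1,2\}$ and $A=\{-1,0,1,2\}$, with the following receiver utilities.

| | $\theta=0$ | $\theta=1$ | $\theta=2$ |
|---|---|---|---|
| $a=-1$ | $-1$ | $1$ | $-1$ |
| $a=0$ | $0$ | $0$ | $0$ |
| $a=1$ | $-1$ | $-1$ | $0$ |
| $a=2$ | $-4$ | $2$ | $-2$ |

The best responses are $\{-1,2\}$ at $\pi^\dagger=(1/4,3/4,0)$, and $\{0,1\}$ at the point mass $\delta_2$. The density $f=(1/3,1,1)$ shows that $\frac47\pi^\dagger+\frac37\delta_2\in\Pi$. Hence the right side of (1) is at least $1$. The appendix shows that no equilibrium has a positive payoff. Thus the original statement cannot be rescued by restricting attention to a subclass of equilibria.

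## 5. Closing remarks

The formula rests on two facts. A sender who has persuaded fewer than $n_0$ receivers persuades everyone she can. And any belief splits into posteriors that can all deliver its envelope value. Ex post ranking of random actions can break the first fact and can make the second insufficient for indifference. I do not characterize $v^*$ in that game when $n_0<n$ and best responses are not ordered.

## A. Proofs

Besides the Radon–Nikodym theorem, I use the following textbook facts.

- On a compact metric space, regular conditional distributions exist, and the nonnegative measures of mass at most one form a weak* compact set.
- A belief outside a closed convex set of beliefs is strictly separated from it by $\pi\mapsto\int g\,d\pi$ for some continuous $g$. In particular, such a set contains the mean of every distribution on it.
- Every compact metric space embeds in $M$ by a Borel isomorphism onto a Borel subset. So beliefs can serve as private messages.

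### A.1. Attainable posteriors

**Proof of Lemma 1.** Choose a version of $f(\theta)=\mathbb E[\sum_r\lambda_r\mid\theta]$ with values in $[\gamma_0,1]$. Since $\lambda_r$ is a function of $m_r$, Bayes' rule gives, for every Borel $B\subseteq\Theta$,

$$
\sum_r\mathbb E\big[\lambda_r\,\beta_r(B\mid m_r)\big]=\sum_r\mathbb E\big[\lambda_r\mathbf 1\{\theta\in B\}\big]=\int_Bf\,d\pi_0 .
$$

Divide by the same identity for $B=\Theta$. ∎

**Proof of Lemma 2.** If $\pi$ is attained, Lemma 1 with $\lambda_r=\mathbf 1\{\beta_r(m_r)=\pi\}/n$ gives $\pi\in\Pi$.

Conversely, take $f:\Theta\to[\gamma_0,1]$. In state $\theta$, let the target audience $T$ be all of $R$ with probability $(f(\theta)-\gamma_0)/(1-\gamma_0)$, and a uniformly drawn set of $n_0$ receivers otherwise. If $\gamma_0=1$, let $T=R$. Then

$$
|T|\ge n_0\qquad\text{and}\qquad\Pr(r\in T\mid\theta)=f(\theta). \tag{2}
$$

Telling each receiver whether he is in $T$ attains the belief proportional to $f\pi_0$.

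Finally, $\Pi$ is the image of the weak* compact set $\{\nu\mid\gamma_0\pi_0\le\nu\le\pi_0\}$ under the continuous map $\nu\mapsto\nu/\nu(\Theta)$. ∎

### A.2. Sender-optimal equilibrium

**Proof of Lemma 3.** The means of distributions on $D$ form a compact convex set containing $D$. Suppose that $\hat\pi$ is not in this set. Then some $\ell(\pi)=\int g\,d\pi$, with $g$ continuous, is positive at $\hat\pi$ and negative on $D$. (If $D$ is empty, take $g=1$.)

The set $H=\{\ell\ge0\}$ is compact and convex, hence connected. The closed sets $\{\underline v\le s\}$ and $\{v_0\ge s\}$ cover $H$, and their intersection $D$ misses $H$. The first contains $\hat\pi$, because $\underline v\le\bar v$. So the second misses $H$, and $t=\max_Hv_0<s$.

The function equal to $t$ on $\{\ell>0\}$ and to $\max U$ on $\{\ell\le0\}$ lies above $v_0$, and its upper level sets are closed and convex. It therefore lies above $\bar v$. This gives $\bar v(\hat\pi)\le t<s$, a contradiction. ∎

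Both theorems use the following observation.

> **(T)** If fewer than $n_0$ coordinates of $y$ are at least $s$, then raising a coordinate from below $s$ to at least $s$ strictly increases $\operatorname{top}(y)$.

Indeed, any $n_0$ largest coordinates of $y$ include one below $s$. Either the raised coordinate is among them, or it can replace that one.

**Proof of Theorem 1.**

*Step 1* ($v^*\le\max_\Pi\bar v$). Fix an equilibrium and let $s=\max W$ be its payoff. Define the persuaded and the persuadable receivers by

$$
G=\{r\mid x_r(m_r)\ge s\},\qquad N=\{r\mid\Pr(r\in G\mid m_0)>0\},
$$

using a regular conditional distribution given $m_0$. The set $N$ depends only on $m_0$. Each $r\in N$ has a private message that, together with $m_0$, gives him a score of at least $s$.

Almost surely, $W(\mathbf m)=s$ and $\emptyset\ne G\subseteq N$. If $|G|<n_0$ and some $r$ lay in $N\setminus G$, then by (T) the sender would gain by changing only $r$'s private message. So, almost surely,

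$$
|G|\ge n_0\quad\text{or}\quad G=N. \tag{3}
$$

In both cases $\gamma_0\le|G|/|N|\le1$.

Let $\lambda_r=1/|N|$ if $r\in G\cap N$, and $\lambda_r=0$ otherwise. This is a function of $m_r$, so Lemma 1 yields a belief $\hat\pi\in\Pi$. Whenever $\lambda_r>0$, we have $\bar v(\beta_r(m_r))\ge v_0(\beta_r(m_r))\ge s$. Thus $\hat\pi$ is the mean of a distribution on the closed convex set $\{\bar v\ge s\}$, and $\bar v(\hat\pi)\ge s$.

*Step 2* ($v^*\ge\max_\Pi\bar v$). Now let $s=\max_\Pi\bar v$. Choose a maximizer $\hat\pi=f\pi_0/c$, where $c=\int f\,d\pi_0$, taking $f\equiv1$ if $\pi_0$ is itself a maximizer. By Lemma 3, $\hat\pi$ is the mean of a distribution $\tau$ on $D$. Disintegration gives a kernel $\sigma$ from $\Theta$ to $D$ with

$$
\hat\pi(d\theta)\,\sigma(d\pi\mid\theta)=\tau(d\pi)\,\pi(d\theta).
$$

In state $\theta$, the sender draws $T$ as in (2) and, independently, $\pi$ from $\sigma(\cdot\mid\theta)$. She sends a fixed public message. Privately, she sends $\pi$ to the members of $T$ and a blank message to the others. On the event $r\in T$, the pair $(\theta,\pi)$ has measure

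$$
f(\theta)\,\pi_0(d\theta)\,\sigma(d\pi\mid\theta)=c\,\tau(d\pi)\,\pi(d\theta).
$$

So a receiver who hears $\pi$ has posterior $\pi$. Let him play $\max\mathrm{BR}(\pi)$ if $\omega<q(\pi)$ and $\min\mathrm{BR}(\pi)$ otherwise, where

$$
q(\pi)=\frac{s-\underline v(\pi)}{v_0(\pi)-\underline v(\pi)}\in[0,1]
$$

and $0/0=0$. This rule is measurable, and his score is exactly $s$.

If $f\equiv1$, the blank message is unused. Otherwise $\bar v(\pi_0)<s$, so $c<1$, and the blank message induces the posterior $\pi^-=(1-f)\pi_0/(1-c)$. Since $\pi_0=c\hat\pi+(1-c)\pi^-$ and $\bar v(\hat\pi)=s$, quasiconcavity forces $v_0(\pi^-)\le\bar v(\pi^-)<s$. Let the receiver play $\max\mathrm{BR}(\pi^-)$.

Receivers ignore the public message and read every remaining private message as a fixed element of $D$. No message gives a score above $s$, so $W\le s$. Every profile sent gives at least $n_0$ receivers the score $s$, so it yields $W=s$. This is an equilibrium with payoff $s$. ∎

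**Proof of Theorem 2.** If $n_0=n$, the two rankings coincide. Otherwise, note that Assumption 2 implies

$$
v_0(\pi)<v_0(\pi')\quad\Longrightarrow\quad v_0(\pi)\le\underline v(\pi'). \tag{4}
$$

*Step 1.* Fix an equilibrium with payoff $s$. Call $m_r$ *promising* if $X_r(m_r,\omega)\ge s$ for a set of sunspots of positive measure. Let $N$ be the set of receivers whose message is promising with positive probability given $m_0$, and let

$$
G=\{r\in N\mid v_0(\beta_r(m_r))\ge s\}.
$$

Almost surely, $G$ contains every receiver with a promising message, and there is at least one such receiver because $W(\mathbf m)=s$.

Suppose that $|G|<n_0$ and $r\in N\setminus G$. For almost every $\omega$, fewer than $n_0$ of the values $X_1,\dots,X_n$ reach $s$, and $X_r<s$. Change $r$'s private message so that his message is promising. By (4), $X_r$ falls for no $\omega$. On a set of positive measure it rises to at least $s$, so $W$ strictly increases by (T). Hence (3) holds almost surely, and the rest of Step 1 above applies unchanged.

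*Step 2.* Use the strategies of Step 2 above. It suffices to find a function $Y(\omega)$ with mean $s$ such that, for almost every $\omega$, all messages in $D$ give $X_r=Y$ and the blank message gives $X_r\le Y$. Then $W\le s$ everywhere, with equality at every profile sent.

If $s$ is an endpoint of $I(\pi)$ for every $\pi\in D$, take $Y\equiv s$. Otherwise $s$ is interior to $I(\pi)=[l,h]$ for some $\pi\in D$. Every $I(\pi')$ with $\pi'\in D$ contains $s$, so it equals $[l,h]$ by Assumption 2. All messages in $D$ therefore give the same function $Y$, with values in $\{l,h\}$. If the blank message is used, then $v_0(\pi^-)<s<h$, and (4) gives $v_0(\pi^-)\le l\le Y$. ∎

### A.3. Examples

**Proof of Proposition 1.** Section 4.1 proves the first claim. For the second, consider the environment of Section 4.2. The utility table shows that:

- (a) Action $1$ is optimal only at $\delta_2$.
- (b) Action $2$ is optimal only if $\pi(1)\ge3\pi(0)+\pi(2)$, by comparison with action $-1$.
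- (c) If $\pi(1)=0<\pi(0)$, then action $0$ is the only best response.

Suppose that an equilibrium has payoff $s>0$. Let $E_r$ be the event that action $2$ is optimal at $\beta_r(m_r)$. In state $0$, almost surely every posterior gives state $0$ positive weight. By (a), some $E_r$ must then occur. Integrating (b) over $E_r$ and summing over $r$ gives

$$
3\ \ge\ \sum_r\Pr(E_r\mid1)\ \ge\ 3\sum_r\Pr(E_r\mid0)+\sum_r\Pr(E_r\mid2)\ \ge\ 3 .
$$

Equality holds throughout. So, almost surely, all three events occur in state $1$, exactly one occurs in state $0$, and none occurs in state $2$. The last fact gives $s\le1$.

Moreover, almost surely on $E_r$, (b) binds and state $2$ has weight zero, so $\beta_r(m_r)=\pi^\dagger$. Off $E_r$, state $1$ has weight zero. By (c), in state $0$ one receiver holds $\pi^\dagger$ and the other two play $0$.

Since $\pi^\dagger(0)>0$, the law of $m_r$ in state $1$ is absolutely continuous with respect to its law in state $0$. We can therefore choose an optimal profile $\mathbf m$ with two properties. All three posteriors equal $\pi^\dagger$. And each $m_r$, including its public part, also belongs to an optimal profile in which the other two receivers play $0$.

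Let $S_r=\{\omega\mid\alpha_r(m_r,\omega)=2\}$. Off $S_r$, receiver $r$ plays $-1$. The second property gives $2\operatorname{Leb}(S_r)=s$. It also gives each receiver a private message that, with the same public message, induces action $0$. Sending this message to one receiver, while keeping $m_r$ and $m_{r'}$ for the other two, yields $2\operatorname{Leb}(S_r\cup S_{r'})$, which cannot exceed $s$. Hence the three sets $S_r$ coincide up to null sets, and

$$
W(\mathbf m)=2\cdot\frac s2-\Big(1-\frac s2\Big)<s,
$$

because $s\le1$. This contradicts the optimality of $\mathbf m$. Babbling yields $0$, so $v^*=0<1\le\max_\Pi\bar v$. ∎
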